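\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\let\eps=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Properly colored tight Hamilton cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antoniuk, Kam\v cev and Ruci\'nski proved that a large edge-colored $k$-uniform hypergraph with minimum codegree at least $(\frac12+\gamma)n$ has a properly colored tight Hamilton cycle, provided that each color class has maximum codegree at most $cn$ for a suitable $c=c(k,\gamma)>0$. We give a short, self-contained proof. It needs no regularity lemma and no earlier result on hypergraphs, and it contains a proof of the uncolored theorem of R\"odl, Ruci\'nski and Szemer\'edi as a special case.
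\end{abstract}

\section{Introduction}\label{intro}

By Dirac's theorem, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. This note concerns an extension in which the graph becomes a hypergraph, its edges are colored, and the cycle has to be properly colored.

Let $\cH$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. We write $\delta_{k-1}(\cH)$ and $\Delta_{k-1}(\cH)$ for the smallest and the largest number of edges containing a set of $k-1$ vertices. A \emph{tight cycle} in $\cH$ is a cyclic sequence of distinct vertices in which any $k$ consecutive ones form an edge. It is a \emph{Hamilton} cycle if it uses every vertex. R\"odl, Ruci\'nski and Szemer\'edi found the asymptotically optimal condition for such a cycle.

\begin{theorem}[\cite{rrs08}]\label{known}
Let $k\ge3$, let $\gamma>0$ and let $n$ be large enough. Every $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge(1/2+\gamma)n$ has a tight Hamilton cycle.
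\end{theorem}

Given a coloring $\phi:\cH\to\bN$ of the edges, let $\cH_i$ be the $k$-graph formed by the edges of color $i$. A subhypergraph is \emph{properly colored} if its edges of any one color are pairwise disjoint. Properly colored Hamilton cycles under local bounds on the colors were found in complete graphs by Bollob\'as and Erd\H os~\cite{be76} and by Chen and Daykin~\cite{cd76}, in complete hypergraphs by Dudek, Frieze and Ruci\'nski~\cite{dfr12}, and in Dirac graphs by Krivelevich, Lee and Sudakov~\cite{kls17} (see~\cite{bdgl26} for recent progress). Our purpose is to give a new proof of the main theorem of Antoniuk, Kam\v cev and Ruci\'nski.

\begin{theorem}[\cite{akr}]\label{tight}
Given $k\ge3$ and $\gamma>0$, there are $c>0$ and $n_0$ with the following property. Let $\cH$ be an edge-colored $k$-graph on $n\ge n_0$ vertices such that $\delta_{k-1}(\cH)\ge(1/2+\gamma)n$ and $\Delta_{k-1}(\cH_i)\le cn$ for each color $i$. Then $\cH$ has a properly colored tight Hamilton cycle.
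\end{theorem}

Theorem~\ref{known} is the case in which all edges have different colors. The proof in~\cite{akr} follows the absorbing method of~\cite{rrs08} and imports two substantial parts of that paper. One is the proof of the connecting lemma, adapted to directed $(2k-1)$-graphs. The other is a decomposition into regular $k$-tuples, which rests on the Weak Hypergraph Regularity Lemma and on a large matching in the cluster hypergraph.

We also absorb, but we import nothing from either paper. The main saving is in covering almost all vertices by paths. We split the vertices at random into $L$ sets and repeatedly remove a random path with one vertex in each set. Hall's theorem lets us make each vertex of this path \emph{exactly} uniform in its set. So what remains of each set is always a uniformly random set, and it inherits the codegree condition. This keeps the process going, and it also makes the leftover a reservoir through which the paths can be joined. No reservoir has to be set aside. The absorbing path is simply grown at random, so no absorbers have to be selected and connected. The colors enter through the single observation~(C) in Section~\ref{prelim}.

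Several ideas come from earlier work. The absorbers are those of~\cite{rrs08}, lengthened as in~\cite{akr}. A short proof of the uncolored connecting lemma from common neighborhoods and Jensen's inequality is due to Reiher and was published by Joos and K\"uhn~\cite{jk22}. Ours is a variant, with an explicit walk and the blow-up argument of Erd\H os~\cite{e64} in place of induction on $k$. The closest relative of our covering argument is due to Glock, Gould, Joos, K\"uhn and Osthus~\cite{ggjko21}, who, building on Cuckler and Kahn~\cite{ck09}, remove random walks while preserving the codegree condition. Their analysis uses switchings, mixing estimates and Theorem~\ref{known} itself. Related random walks appear in~\cite{ggs23,jk22,jks21}; in~\cite{jk22} they are made uniform by restricting the transitions to regular graphs. Finally, Lang and Sanhueza-Matamala~\cite{ls24} have a regularity-free proof of Theorem~\ref{known}, as part of a much more general embedding theory.

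Section~\ref{prelim} collects the tools, and Section~\ref{sec:tight} contains the proof of Theorem~\ref{tight}.

\section{Preliminaries}\label{prelim}

From now on $k\ge3$ and $0<\gamma<1/2$ are fixed (for larger $\gamma$ the theorem is vacuous), and $\cH$ is an edge-colored $k$-graph on a set $V$ of $n$ vertices with
\begin{equation}\label{setup}
\delta_{k-1}(\cH)\ge(1/2+\gamma)n\qquad\text{and}\qquad\Delta_{k-1}(\cH_i)\le cn\quad\text{for all }i\in\bN.
\end{equation}
We always assume that $n$ is large in terms of all other constants, including $c$. The \emph{neighborhood} of a $(k-1)$-set $S$ is $N(S)=\{v:S\cup\{v\}\in\cH\}$. By~\eqref{setup}, any two neighborhoods share at least $2\gamma n$ vertices.

A \emph{walk} is a sequence of at least $k$ vertices in which any $k$ consecutive entries form an edge, and a \emph{path} is a walk without repeated vertices. Juxtaposition denotes concatenation, and a \emph{segment} is a run of consecutive entries.

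A \emph{clash} is a path with at least $k+1$ and at most $2k-1$ vertices whose first and last edges have the same color. A path, or a tight cycle on at least $2k$ vertices, is properly colored if and only if none of its segments is a clash. We need only one fact about the coloring.

\begin{itemize}
\item[(C)] \emph{For any sequence $P$, there are at most $(k-1)cn$ vertices $x$ such that $Px$ ends with a clash, and at most $(k-1)cn$ such that $xP$ begins with a clash.}
\end{itemize}
Indeed, $x$ has to extend a given $(k-1)$-set to an edge which has the color of one of at most $k-1$ given edges.

\begin{prop}\label{noclash}
Let $t$ be a constant. Suppose that $t$ entries of a sequence are chosen from $V$ independently and uniformly, and that the other entries are fixed. With probability at least $1-2ktc$, the random entries are distinct and no clash begins or ends at any of them.
\end{prop}

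\begin{proof}
Take one random entry and condition on all the others. By (C), a clash begins or ends there with probability at most $2(k-1)c$. Moreover, the probability that some two random entries coincide is at most $t^2/n\le tc$. Now apply the union bound.
\end{proof}

The next proposition is the standard counting form of the argument in~\cite{e64}.

\begin{prop}\label{box}
Let $\F\subset V^r$ with $|\F|\ge\alpha n^r$, and choose $x_i^j\in V$, for $i\in[r]$ and $j\in[t]$, independently and uniformly. With probability at least $\alpha^{t^r}$, all tuples $(x_1^{j_1},\dots,x_r^{j_r})$ with $j_1,\dots,j_r\in[t]$ belong to $\F$.
\end{prop}

\begin{proof}
For $0\le i\le r$, let $E_i$ be the event that $\F$ contains all such tuples with $j_h=1$ for every $h>i$. Then $\Prob(E_0)\ge\alpha$. For $i\ge1$, condition on all variables except $x_i^1,\dots,x_i^t$. Now $E_{i-1}$ says that $x_i^1$ lies in a certain set, of size $qn$ say, and $E_i$ says that all of $x_i^1,\dots,x_i^t$ lie in that set. By Jensen's inequality, $\Prob(E_i)=\E(q^t)\ge(\E q)^t=\Prob(E_{i-1})^t$.
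\end{proof}

We also use two classical facts. The first is Hoeffding's inequality~\cite{h63}: if $Z$ is a binomial or hypergeometric random variable with $s$ trials and $a>0$, then $\Prob(Z\le\E Z-as)\le e^{-2a^2s}$. The second follows from Hall's theorem: a bipartite graph with two classes of size $s$ and minimum degree at least $s/2$ has a perfect matching. If the minimum degree is at least $s/2+d-1$, we can remove $d$ perfect matchings in turn, so the graph has a $d$-regular spanning subgraph.

\section{Tight Hamilton cycles}\label{sec:tight}

We state three lemmas, deduce Theorem~\ref{tight} from them, and then prove each in its own subsection. Call $R\subset V$ an \emph{$\eps$-reservoir} if
\[
|N(S)\cap N(S')\cap R|\ge\eps n
\]
for all $(k-1)$-sets $S,S'\subset V$, equal or not.

\begin{lemma}[Connecting Lemma]\label{l:con}
Let $0<\eps<1$ and $c\le\eps^{2k(k+1)^{2k}}/(4k^3)$. Let $R$ be an $\eps$-reservoir, and let $P$ and $Q$ be disjoint properly colored paths outside $R$. Then $PwQ$ is a properly colored path for some sequence $w$ of $k(k+1)$ vertices of $R$.
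\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{l:abs}
Let $\beta=\gamma^{4k+1}/(40k)$ and $c\le\gamma^{4k}/(32k^2)$. There is a properly colored path $A$ with $4k\le|V(A)|\le\gamma n/2$ and the following property. If some properly colored tight cycle has $A$ as a segment and misses at most $\beta n$ vertices, then $\cH$ has a properly colored tight Hamilton cycle.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{l:cover}
Let $0<\delta<1/2$, let $L\ge k$ be an integer, and let $c\le\gamma\delta^2/(8kL^2)$. Every set $W\subset V$ with $|W|\ge(1-\gamma/2)n$ can be partitioned into properly colored paths with $L$ vertices each and a $(\gamma\delta/2)$-reservoir $R$ with $|R|\le3\delta n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tight}]
With $\beta$ as in Lemma~\ref{l:abs}, put
\[
\delta=\beta/3,\qquad\eps=\gamma\delta/4,\qquad L=\lceil2k(k+1)/\eps\rceil,
\]
and let $c$ be the smallest of the three bounds in the lemmas. Take the path $A$ from Lemma~\ref{l:abs} and apply Lemma~\ref{l:cover} to $W=V\setminus V(A)$. This partitions $V$ into a $2\eps$-reservoir $R$ with $|R|\le\beta n$ and at most $n/L+1\le2n/L$ properly colored paths, one of which is $A$.

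Join these paths one after another by Lemma~\ref{l:con}, each time through the unused part of $R$. Then close the resulting path into a cycle by applying the lemma once more, with its last $2k$ vertices as $P$ and its first $2k$ vertices as $Q$. All the connections together take at most $k(k+1)\cdot2n/L\le\eps n$ vertices, so the unused part of $R$ is an $\eps$-reservoir at every step. The cycle is properly colored, has $A$ as a segment, and misses only vertices of $R$. The property of $A$ completes the proof.
\end{proof}

\subsection{Connecting two paths}

We first write down a walk from $P$ to $Q$, and then replace its repeated vertices by independent copies.

\begin{proof}[Proof of Lemma~\ref{l:con}]
Let $\F\subset R^{2k}$ consist of the pairs $y=y_1\dots y_k$, $z=z_1\dots z_k$ for which
\[
yQ,\qquad Pz\qquad\text{and}\qquad yz
\]
are all walks. To build such a pair, choose $y_k,\dots,y_1$ in this order, each in the neighborhood of the $k-1$ entries that follow it in $yQ$. Then choose $z_1,\dots,z_k$, each in two neighborhoods, one for $Pz$ and one for $yz$. Every step offers at least $\eps n$ vertices of $R$, so $|\F|\ge\eps^{2k}n^{2k}$.

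For $(y,z)\in\F$ and $0\le j\le k$, let $e_j=z_1\dots z_j\,y_{j+1}\dots y_k$. The entries of $e_j$ are $k$ consecutive entries of $yz$, so they form an edge. The sequences $e_j$ and $e_{j-1}$ agree outside position $j$. Hence any $k$ consecutive entries of $e_je_{j-1}$ form the same set as $e_j$ or as $e_{j-1}$. Since $e_k=z$ and $e_0=y$, the sequence
\begin{equation}\label{walk}
P\,e_k\,e_{k-1}\dots e_0\,Q
\end{equation}
is a walk. For $k=3$ it reads $P\;z_1z_2z_3\;z_1z_2y_3\;z_1y_2y_3\;y_1y_2y_3\;Q$.

Now choose $y_i^j,z_i^j\in V$, for $i\in[k]$ and $0\le j\le k$, independently and uniformly, and set
\[
w=f_kf_{k-1}\dots f_0,\qquad\text{where}\quad f_j=z_1^j\dots z_j^j\,y_{j+1}^j\dots y_k^j .
\]
By Proposition~\ref{box}, with probability at least $\xi=\eps^{2k(k+1)^{2k}}$, every assignment of superscripts to $y_1,\dots,y_k,z_1,\dots,z_k$ gives a member of $\F$. In this event $w$ lies in $R$ and $PwQ$ is a walk. Indeed, any $k$ consecutive entries of $PwQ$ involve each subscript at most once, so they agree with the corresponding entries of~\eqref{walk} for some $(y,z)\in\F$.

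By Proposition~\ref{noclash}, with probability at least $1-2k^2(k+1)c>1-\xi$, the entries of $w$ are distinct and no clash in $PwQ$ begins or ends in $w$. So some outcome lies in both events, and for it $PwQ$ is a path. It contains no clash, since $P$ and $Q$ contain none and a clash is too short to reach from $P$ to $Q$.
\end{proof}

\subsection{A random absorbing path}

A \emph{block} is a sequence $B=w_1\dots w_{4k}$ of vertices. It \emph{absorbs} a vertex $v$ if
\[
B^v=w_1\dots w_{2k}\,v\,w_{2k+1}\dots w_{4k}
\]
is a properly colored path. Let $p=\gamma^{4k}/2$, and let $c$ be as in Lemma~\ref{l:abs}.

\begin{claim}\label{c:block}
Let $v\in V$, and let $P$ be empty or a properly colored path with at most $\gamma n/2$ vertices. There are at least $pn^{4k}$ blocks $B$ such that $PB$ is a properly colored path and $B$ absorbs $v$.
\end{claim}

\begin{proof}
First ignore the colors. Choose distinct vertices $w_1,\dots,w_{4k}$ outside $V(P)\cup\{v\}$, in this order, so that $PB$ and $B^v$ are paths. Each $w_i$ completes at most one edge of $PB$. The only further edges of $B^v$ are the $k$ edges containing $v$, and these are completed by $w_{2k},\dots,w_{3k-1}$, one each. Thus $w_i$ has to lie in at most two prescribed neighborhoods, which leaves at least $2\gamma n-\gamma n/2-4k\ge\gamma n$ choices. So for a uniformly random block $B$, both $PB$ and $B^v$ are paths with probability at least $\gamma^{4k}=2p$.

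Any clash in $PB$ or in $B^v$ begins or ends at an entry of $B$. By Proposition~\ref{noclash}, applied to each of the two sequences, a clash occurs with probability at most $16k^2c\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:abs}]
Let $m=\lfloor\gamma n/(8k)\rfloor$. For $i=1,\dots,m$ in turn, choose $B_i$ uniformly among the blocks for which $B_1\dots B_i$ is a properly colored path. By Claim~\ref{c:block} such blocks exist and, whatever the earlier choices, $B_i$ absorbs a given vertex $v$ with probability at least $p$. The number of blocks absorbing $v$ therefore stochastically dominates a binomial variable with parameters $m$ and $p$. It is less than $pm/2$ with probability at most $e^{-p^2m/2}<1/n$. Hence we can fix $A=B_1\dots B_m$ so that every vertex is absorbed by at least $pm/2\ge\beta n$ of its blocks.

Let $C$ be a cycle as in the lemma. Greedily assign to each vertex $v\notin V(C)$ its own block $B_i$ that absorbs it, and replace $B_i$ by $B_i^v$. In the resulting cyclic ordering of $V$, a segment with at most $2k-1$ vertices is either a segment of $C$, or contains an inserted vertex $v$ and lies within the corresponding $B_i^v$. So this ordering is a tight Hamilton cycle without a clash.
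\end{proof}

\subsection{Covering by random paths}

Let $\delta$, $L$ and $c$ be as in Lemma~\ref{l:cover}. Call $X\subset V$ \emph{typical} if $|N(S)\cap X|\ge(1/2+\gamma/4)|X|$ for every $(k-1)$-set $S\subset V$.

\begin{claim}\label{c:path}
Let $X_1,\dots,X_L$ be disjoint typical sets of the same size $s\ge\delta n/L$. There is a random path $x_1\dots x_L$ such that each $x_j$ is uniformly distributed on $X_j$, and the path is properly colored with probability at least $1-\delta/2$.
\end{claim}

\begin{proof}
Let $d=\lceil\gamma s/4\rceil$. For $k\le j\le L$ and a $(k-2)$-tuple $T\in X_{j-k+2}\times\dots\times X_{j-1}$, join $a\in X_{j-k+1}$ to $b\in X_j$ whenever $aTb$ forms an edge of $\cH$. This bipartite graph has minimum degree at least $(1/2+\gamma/4)s$, so we can fix a $d$-regular spanning subgraph $G_T$ of it.

Choose $x_1\in X_1,\dots,x_{k-1}\in X_{k-1}$ independently and uniformly. For $j=k,\dots,L$, put $T=(x_{j-k+2},\dots,x_{j-1})$ and let $x_j$ be a uniformly random neighbor of $x_{j-k+1}$ in $G_T$. The result is a path.

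We show by induction that any $k-1$ consecutive entries are uniformly distributed on the product of their sets. Suppose that this holds for $(x_{j-k+1},T)$. Given $T$, the vertex $x_{j-k+1}$ is then uniform on $X_{j-k+1}$. As $G_T$ is regular, its random neighbor $x_j$ is uniform on $X_j$. Hence $(T,x_j)$ is uniform too.

Finally, given $x_1,\dots,x_{j-1}$ with $j\ge k$, the vertex $x_j$ is uniform among $d$ candidates. By (C), fewer than $kcn$ of them complete a clash. So the path contains a clash with probability at most
\[
\frac{Lkcn}{d}\le\frac{4kL^2c}{\gamma\delta}\le\frac\delta2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Choose disjoint sets $X_1,\dots,X_L\subset W$ of size $\lfloor|W|/L\rfloor$ uniformly at random. We shrink them in rounds, removing one vertex $x_j$ from each $X_j$ per round, until they have size $s_0=\lceil\delta n/L\rceil$. If all the current sets are typical, we take $x_1\dots x_L$ to be the random path from Claim~\ref{c:path}. Otherwise we choose the vertices $x_j\in X_j$ independently and uniformly.

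In both cases $x_j$ is uniform on $X_j$, given all earlier rounds. Deleting a uniformly random element from a uniformly random set leaves a uniformly random set. Thus, after any fixed number of rounds, \emph{each $X_j$ is a uniformly random subset of $W$ of its size}. (The $L$ sets depend on each other, but we only take a union bound over them.) Every $(k-1)$-set $S$ satisfies
\[
|N(S)\cap W|\ge(1/2+\gamma/2)n\ge(1/2+\gamma/2)|W|,
\]
and at most $n$ sets occur during the whole process. By Hoeffding's inequality, the probability that one of them is not typical is at most $n^ke^{-\gamma^2s_0/8}<1/2$.

Call a round \emph{spoiled} if it uses Claim~\ref{c:path} and its path is not properly colored. There are at most $n/L$ rounds, so the expected number of spoiled ones is at most $\delta n/(2L)$. By Markov's inequality, more than $\delta n/L$ rounds are spoiled with probability at most $1/2$.

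We can therefore fix an outcome in which all sets, including the final ones, are typical and at most $\delta n/L$ rounds are spoiled. Keep the paths from the unspoiled rounds, and let $R$ be the rest of $W$. It consists of fewer than $L$ vertices left out at the start, the vertices from the spoiled rounds, and the final sets $X_j$. Hence
\[
|R|\le L+\delta n+Ls_0\le3\delta n.
\]
Each final set is typical, so any two neighborhoods share at least $\gamma s_0/2$ of its vertices. They therefore share at least $L\gamma s_0/2\ge\gamma\delta n/2$ vertices of $R$, as required.
\end{proof}

\section{Concluding remarks}

\paragraph{The constants:} For fixed $k$, the constants $p$, $\beta$, $\delta$, $\eps$, $1/L$ and $c$ above are bounded below by powers of $\gamma$, and all the requirements on $n$ hold once $n$ exceeds a power of $1/\gamma$. So for $\gamma<1/2$, Theorem~\ref{tight} holds with $c=\gamma^{K}$ and $n_0=\gamma^{-K}$ for some $K=K(k)$. In~\cite{akr}, both constants depend on the number of parts in the regularity lemma.

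\paragraph{Loose and rainbow cycles:} The paper~\cite{akr} also contains two companion theorems, on cycles whose consecutive edges share fewer than $k/2$ vertices, and it asks about rainbow cycles (see~\cite{kmp25} for loose ones). We have not treated these problems. The degree thresholds in the companion theorems lie below $1/2$, whereas all three of our lemmas rely on neighborhoods being large enough to intersect.

\end{document}
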